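\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}[1]{\mathbf{1}[#1]}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\PoRP}{\mathsf{PoRP}}
\newcommand{\OPTpriv}{\mathsf{OPT}^{\mathsf{private}}}
\newcommand{\OPTpers}{\mathsf{OPT}^{\mathsf{persuasive}}_k}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}

\title{The Exact Price of Leakage-Robust Persuasion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A private signaling scheme is \emph{$k$-worst-case persuasive} if every receiver who is told to adopt still does so after seeing any $k$ other signals. For two states of the world, Haghtalab, Qiao and Yang showed that this requirement costs the sender a factor $\Theta(\min\{2^k,n\})$ for supermodular utilities on $n$ receivers, and $\Theta(k)$ for submodular or XOS utilities. We determine the worst-case price exactly, and we remove the restriction to two states.
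\begin{itemize}
\item[-] In their model, the price is exactly $2^{k+1}+1$ for supermodular and for general monotone utilities. It is exactly $(k+1)^{k+1}/k^k$ for every class from additive to subadditive. An exact formula for utilities with complements of size $d\le k+1$ connects the two regimes. The lower bounds hold for arbitrary signal spaces.
\item[-] With $m$ states, the price for XOS utilities is exactly
\[
\min_{0<\delta\le1}\frac{m-1+(1+\delta)^{k+1}}{\delta}=\Theta\Big(m+\frac{mk}{\log m}\Big).
\]
We also find its order for additive, submodular and subadditive utilities. The classes now separate: at $k=m$ the price is $\Theta(m)$ for additive, $\Theta(m\log m/\log\log m)$ for submodular, and $\Theta(m^2/\log m)$ for XOS utilities.
\end{itemize}
\end{abstract}

\section{Introduction}

In Bayesian persuasion \cite{KG}, a sender who knows the state of the world commits to a way of revealing it, in order to influence the actions of receivers. A sender facing many receivers can gain a great deal by addressing each one privately \cite{AB,DX}. A seller, for instance, can show a bold advertisement to a trusting customer and a cautious one to a skeptic. The gain depends on secrecy, since the trusting customer may walk away after seeing what the skeptic was told.

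Haghtalab, Qiao and Yang \cite{HQY} measure this fragility by the \emph{price of robust persuasiveness}. This is the factor that the sender loses if her recommendations must survive any $k$ leaked signals per receiver. They find its order of growth when there is one good state and one bad state, using schemes that recommend adoption to a random subsample of the receivers.

We address two questions that this leaves open. First, is subsampling the best possible defense, or only within a constant factor of it? Second, what is the price when there are many states, so that receivers can disagree about which states are good?

\subsection{Demonstrative Examples}

\paragraph{One leak and two states.}
Take three receivers, where receiver $j$ can be persuaded in the bad state with probability at most $\eps^j$. The sender earns $\eps^{-j}$ for each prefix $\{1,\dots,j\}$ that adopts, and the good state is very rare. Without leaks she earns about $1$ from each of the three prefixes.

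Now allow one leak. When a prefix adopts in the bad state, the later receivers almost always get signal $0$. The earnings from the three prefixes are therefore limited by the probabilities, in the good state, of the three patterns
\[
(s_1,s_2)=(1,0),\qquad (s_2,s_3)=(1,0),\qquad (s_2,s_3)=(1,1).
\]
These events are disjoint, so the sender loses a factor of $3$.

More receivers make things worse for a different reason. The good state must produce $(s_i,s_j)=(1,0)$ for many pairs $i<j$. At a random scale, every long binary string looks locally like independent coin flips of some bias $p$, and $p(1-p)\le1/4$. This raises the price to $4$. If the sender also cares about full adoption in the good state, it rises to $5$, and we show that it can go no higher.

\paragraph{Receivers who disagree.}
Suppose that each receiver likes one state and strongly dislikes all others. Two receivers with different favorites can adopt at the same time only if they hold different beliefs. If they see each other's signals, their beliefs coincide. A robust scheme must therefore serve the different audiences in turn. It is natural to expect this loss to add to the loss from hiding leaks. That is correct for additive utilities, but for XOS utilities the two losses almost multiply.

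\subsection{Our Results}

Throughout, $k\ge1$, $m\ge2$, and $\log$ has base $2$. For a class $\cC$ of sender utilities, $\PoRP_k(\cC)$ denotes the supremum of the price over all instances of the binary model of \cite{HQY}, with any number of receivers. The supremum over all instances with at most $m$ states, in the general model of Dughmi and Xu \cite{DX}, is denoted $\PoRP_{k,m}(\cC)$. Section~\ref{sec:model} gives the definitions, and Table~\ref{tab} summarizes the results.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccc}
\toprule
Utilities & Binary model \cite{HQY} & Binary model (Thm.~\ref{thm:two}) & $m$ states (Thm.~\ref{thm:many})\\
\midrule
Additive & $O(k)$ & $(k+1)^{k+1}/k^k$ & $\Theta(m+k)$\\
Submodular & $\Theta(k)$ & $(k+1)^{k+1}/k^k$ & $\Theta(\Gamma(k,m))$\\
XOS & $\Theta(k)$ & $(k+1)^{k+1}/k^k$ & $\Psi(k,m)$\\
Subadditive & & $(k+1)^{k+1}/k^k$ & $\Theta(\Psi(k,m))$\\
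MPH-$d$, $2\le d\le k+1$ & $O(2^k)$ & $\Phi(k,d)$ & $\infty$\\
Supermodular, monotone & $\Theta(2^k)$ & $2^{k+1}+1$ & $\infty$\\
\bottomrule
\end{tabular}
\caption{The worst-case price of robust persuasiveness. Entries without $O$ or $\Theta$ are exact.}
\label{tab}
\end{table}

\paragraph{Results for the binary model.} The class MPH-$d$ of \cite{MPH} allows complementarities among up to $d$ receivers, and MPH-$1$ is XOS. Let
\[
\Phi(k,d)=\min_{0<\delta\le1}\frac{(1+\delta)^{k+1}}{\delta^d}
=\begin{cases}\dfrac{(k+1)^{k+1}}{d^d(k+1-d)^{k+1-d}}&\text{if } d\le\frac{k+1}2,\\[2mm] 2^{k+1}&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:two}
In the binary model:
\begin{enumerate}
\item[(a)] $\PoRP_k(\cC)=(k+1)^{k+1}/k^k$ for additive, submodular, XOS and subadditive utilities.
\item[(b)] $\PoRP_k(\textup{MPH-}d)=\Phi(k,d)$ for $1\le d\le k+1$.
\item[(c)] $\PoRP_k(\cC)=2^{k+1}+1$ for supermodular and for monotone utilities.
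\item[(d)] For the classes in (c), the supremum over instances with $n$ receivers equals $n$ if $n\le2^{k+1}-1$. For larger $n$ it lies in $[2^{k+1}-1,\,2^{k+1}+1]$.
\end{enumerate}
The lower bounds remain valid for schemes with arbitrary finite signal spaces and no persuasiveness requirement, evaluated under the worst leakage pattern for the realized signals.
\end{theorem}

The upper bounds in (a), (c) and (d) need only a careful use of the ideas in \cite{HQY}. The main new content is the matching lower bounds. They show that subsampling, combined with full revelation in case (c), is exactly minimax optimal.

\paragraph{Results for many states.} Let
\[
\Psi(k,m)=\min_{0<\delta\le1}\frac{m-1+(1+\delta)^{k+1}}{\delta},\qquad
\Gamma(k,m)=m+k+\frac{m\log k}{\log\big(2+\frac{m\log k}{k}\big)} .
\]
Appendix~\ref{app:psi} checks that $\Psi(k,m)=\Theta(m+mk/\log m)$.

\begin{theorem}\label{thm:many}
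With at most $m$ states:
\begin{enumerate}
\item[(a)] $\PoRP_{k,m}(\textup{XOS})=\Psi(k,m)$. For subadditive utilities the price is between $\Psi(k,m)$ and $2\Psi(k,m)$.
\item[(b)] $\PoRP_{k,m}(\textup{submodular})=\Theta(\Gamma(k,m))$.
\item[(c)] $\PoRP_{k,m}(\textup{additive})=\Theta(m+k)$.
\item[(d)] The price is infinite for supermodular and for MPH-$2$ utilities.
\end{enumerate}
If the sender's utility may not depend on the state, then (b)--(d) still hold, and the lower bounds in (a) hold with $\Psi(k,m)/2$.
\end{theorem}

All implied constants are absolute. For fixed $m$, parts (a)--(c) give $\Theta(k)$, as in the binary model.

\subsection{Related Works}

\paragraph{Private persuasion and leaks.}
Arieli and Babichenko \cite{AB} introduced the binary model without leaks. Dughmi and Xu \cite{DX} extended it to many states and exhibited a gap of $\Omega(n)$ between private and public signaling. The closest work is \cite{HQY}. From it we take the notion of robustness, the idea of subsampling, the use of geometrically decreasing persuasion levels, and the binary search behind Theorem~\ref{thm:two}(d). That paper also studies expected utility under random leakage patterns, which we do not treat. Other work assumes that the sender knows who observes what \cite{BTXZ,KTZ}.

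\paragraph{Tools.}
Lemma~\ref{lem:tuple} is a version for tuples of the random-scale argument of Drucker \cite{Dru}; see also Feige, Koren and Tennenholtz \cite{FKT} and Qiao and Valiant \cite{QV}. For submodular utilities we use the correlation gap \cite{CCPV,ADSY}, as \cite{DX} did for persuasion without leaks.

\section{Model and Preliminaries}\label{sec:model}

\subsection{Private Persuasion}

There are receivers $N=[n]$ and a finite set $\Omega$ of states, with a prior $\tau$ of full support. Receiver $i$ gains $u_i(\omega)\in\mathbb R$ by adopting in state $\omega$, and is willing to adopt when the posterior mean of $u_i$ is nonnegative. We describe receivers by the weights $w_i(\omega)=\tau(\omega)u_i(\omega)$, which can be chosen independently of the prior. As in \cite{HQY}, nobody strictly prefers to adopt under the prior: $\sum_\omega w_i(\omega)\le0$.

The sender earns $V_\omega(S)$ when the set $S$ adopts in state $\omega$. Each $V_\omega$ is monotone, with $V_\omega(\emptyset)=0$. A direct scheme $\mu$ draws $S\sim\mu_\omega$ and sends signal $1$ to the members of $S$ and signal $0$ to the others. Its utility is $\sum_\omega\tau(\omega)\E_{\mu_\omega}V_\omega(S)$.

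In the \emph{binary model}, $\Omega=\{\omega_0,\omega_1\}$, $\tau(\omega_1)=\lambda$, and $V_\omega=V$ does not depend on the state. The weights are $w_i(\omega_0)=-1$ and $w_i(\omega_1)=\theta_i\in[0,1]$, where $\theta_i$ is the \emph{persuasion level} of $i$. We abbreviate $\mu_{\omega_0},\mu_{\omega_1}$ to $\mu_0,\mu_1$.

\subsection{Robustness to Leakages}

A \emph{view} of receiver $i$ is an event $E=\{S: S\cap K=Y\}$ with $i\in Y\subseteq K\subseteq N$ and $|K|\le k+1$. It describes what $i$ knows after receiving signal $1$ and seeing at most $k$ other signals.

\begin{definition}[\cite{HQY}, stated for many states]
A direct scheme is \emph{$k$-worst-case persuasive} if
\begin{equation}\label{eq:pers}
\sum_\omega w_i(\omega)\,\mu_\omega(E)\ge0\qquad\text{for every receiver $i$ and every view $E$ of $i$.}
\end{equation}
It is \emph{privately persuasive} if \eqref{eq:pers} holds for the views with $K=\{i\}$.
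\end{definition}

The definition in \cite{HQY} also asks that signal $0$ be obeyed in the absence of leaks. This is automatic: subtract \eqref{eq:pers} with $K=\{i\}$ from $\sum_\omega w_i(\omega)\le0$. Let $\OPTpriv$ and $\OPTpers$ be the best utilities of privately persuasive and of $k$-worst-case persuasive schemes. The \emph{price} of an instance with $\OPTpriv>0$ is $\OPTpriv/\OPTpers$.

\subsection{Utility Classes}

A function is MPH-$d$ if it is a maximum of functions $S\mapsto\sum_{T\subseteq S,\,1\le|T|\le d}v_T$ with all $v_T\ge0$. For monotone functions vanishing on $\emptyset$, additive $\subset$ submodular $\subset$ XOS $\subset$ subadditive \cite{LLN}. We write $S[\delta]$ for the random set that keeps each element of $S$ independently with probability $\delta$.

\begin{fact}\label{fact}
Let $V$ be monotone with $V(\emptyset)=0$, and let $0<\delta\le1$.
\begin{enumerate}
\item[(i)] If $V$ is MPH-$d$, then $\E V(S[\delta])\ge\delta^dV(S)$.
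\item[(ii)] If $V$ is subadditive, then $\E V(S[\delta])\ge V(S)/\lceil1/\delta\rceil\ge\delta V(S)/2$.
\item[(iii)] If $V$ is submodular, then replacing a distribution of $S$ by the product distribution with the same marginals retains at least a $1-1/e$ fraction of $\E V(S)$ \cite{CCPV,ADSY}.
\end{enumerate}
\end{fact}

Parts (i) and (ii) are standard. For (i), use the function that attains the maximum at $S$. For (ii), split $S$ at random into $\lceil1/\delta\rceil$ parts (compare \cite{Fei}).

\section{Leakage-Robust Schemes via Subsampling and Covering}

\subsection{Charging Recommendations to States}

Fix a privately persuasive scheme $\pi$. Each recommendation made in a state that the receiver dislikes will be charged to a state that he likes.

Let $G_a=\{i:w_i(a)\ge0\}$ and $g_i=\sum_a w_i(a)^+$. In state $\omega$, draw $S\sim\pi_\omega$. Independently place each $i\in S\setminus G_\omega$ in the set $S_{\omega,a}$ with probability $w_i(a)^+/g_i$. Persuasiveness ensures that $g_i>0$ for such $i$. The set $S$ is the disjoint union of $S\cap G_\omega$ and the sets $S_{\omega,a}$ with $a\ne\omega$. Moreover,
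\[
S_{\omega,a}\subseteq N_{\omega,a}:=\{i:w_i(a)>0>w_i(\omega)\}.
\]
When $w_i(a)>0$, define the \emph{cost} $c_i(\omega,a)=w_i(\omega)^-/w_i(a)$, where $x^-=\max\{-x,0\}$. Private persuasiveness gives
\begin{equation}\label{eq:budget}
\sum_{\omega\ne a}c_i(\omega,a)\Pr[i\in S_{\omega,a}]=\frac1{g_i}\sum_\omega w_i(\omega)^-\,\pi_\omega(i\in S)\le1 .
\end{equation}

Our schemes have two kinds of components. A measure $D_{\omega,a}$ makes the recommendations in state $\omega$ that are charged to $a$. A measure $A_a$, which we call a \emph{cover}, produces the same views in state $a$. For a measure $D$ on sets, $\|D\|$ denotes its mass on nonempty sets.

\begin{lemma}[Covering]\label{lem:cover}
Let $A_a$ be a measure on subsets of $G_a$, and for $\omega\neq a$ let $D_{\omega,a}$ be a measure on subsets of $N_{\omega,a}$. Suppose that $\|A_\omega\|+\sum_{a\ne\omega}\|D_{\omega,a}\|\le1$ for every $\omega$, and that
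\begin{equation}\label{eq:cover}
\sum_{\omega\ne a}c_i(\omega,a)D_{\omega,a}(E)\le A_a(E)
\end{equation}
whenever $w_i(a)>0$ and $E$ is a view of $i$. Let $\mu_\omega$ equal $A_\omega+\sum_{a\ne\omega}D_{\omega,a}$ on nonempty sets, with the remaining probability on $\emptyset$. Then $\mu$ is $k$-worst-case persuasive.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:pers} is $\sum_a\big[w_i(a)A_a(E)+\sum_{\omega\ne a}w_i(\omega)D_{\omega,a}(E)\big]$. Every set in $E$ contains $i$, so the bracket vanishes if $w_i(a)\le0$. If $w_i(a)>0$, it equals $w_i(a)$ times the slack in \eqref{eq:cover}.
\end{proof}

\subsection{Subsampling at Two Rates}

\begin{lemma}[Subsampling]\label{lem:sub}
Let $0<\delta\le1$, $\gamma=\delta/(1+\delta)$ and $q>0$. Then \eqref{eq:cover} holds for
\[
D_{\omega,a}=q\,\Law(S_{\omega,a}[\delta]),\qquad A_a=q(1+\delta)^{k+1}\Law(G_a[\gamma]).
\]
\end{lemma}

\begin{proof}
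Let $E=\{S:S\cap K=Y\}$ and $t=|Y|$. If $Y\not\subseteq G_a$, the left side of \eqref{eq:cover} is zero. Otherwise we use $D_{\omega,a}(E)\le q\delta^t\Pr[i\in S_{\omega,a}]$ and \eqref{eq:budget} to bound it by $q\delta^t$. On the other side,
\[
A_a(E)\ge q(1+\delta)^{k+1}\gamma^t(1-\gamma)^{k+1-t}=q\delta^t.\qedhere
\]
\end{proof}

In the binary model, the choice $\delta=1$ gives the first scheme of \cite{HQY}. The choice $\delta=1/k$ has the same guarantee as their second scheme run at rate $1/(k+1)$.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:two}]
Here $G_{\omega_0}=\emptyset$ and $G_{\omega_1}=N$. State $\omega_0$ carries only $D_{\omega_0,\omega_1}$, and state $\omega_1$ carries only $A_{\omega_1}$. We may therefore take $q=(1+\delta)^{-(k+1)}$. With $\pi$ optimal and $S\sim\pi_{\omega_0}$, this gives
\begin{equation}\label{eq:binary}
\OPTpers\ge\lambda\,\E V(N[\gamma])+(1-\lambda)(1+\delta)^{-(k+1)}\,\E V(S[\delta]).
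\end{equation}
Also $\OPTpriv\le P_1+P_0$, where $P_1=\lambda V(N)$ and $P_0=(1-\lambda)\E V(S)$.

(a) Take $\delta=1/k$, so $\gamma=1/(k+1)$. By Fact~\ref{fact}(ii), the right side of \eqref{eq:binary} is at least
\[
\frac{P_1}{k+1}+\frac{k^k}{(k+1)^{k+1}}P_0\ge\frac{k^k}{(k+1)^{k+1}}(P_1+P_0).
\]

(b) Apply Fact~\ref{fact}(i), and note that $\gamma^d\ge\delta^d(1+\delta)^{-(k+1)}$ because $d\le k+1$.

(c) Full revelation gives $P_1\le\OPTpers$, and $\delta=1$ gives $P_0\le2^{k+1}\OPTpers$.

(d) It remains to bound the price by $n$. Order the receivers so that $\theta_1\ge\dots\ge\theta_n$. Consider the scheme that recommends $[i]$ surely in $\omega_1$, and with probability $\theta_i$ in $\omega_0$, and otherwise recommends $\emptyset$. It satisfies \eqref{eq:pers} and earns $(\lambda+(1-\lambda)\theta_i)V([i])$. Since $\Pr[\max S=i]\le\theta_i$, these $n$ utilities sum to at least $P_1+P_0$.
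\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:many}(a)]
Take $\pi$ optimal and $q=1/(m-1+(1+\delta)^{k+1})$, so that the masses in each state sum to at most $1$. For XOS utilities, Fact~\ref{fact}(i) and subadditivity show that the sender earns in state $\omega$ at least
\[
q(1+\delta)^{k+1}\gamma\,V_\omega(G_\omega)+q\delta\sum_{a\ne\omega}\E V_\omega(S_{\omega,a})\ \ge\ q\delta\,\E_{\pi_\omega}V_\omega(S).
\]
Optimizing $\delta$ gives $\Psi(k,m)$. For subadditive utilities, Fact~\ref{fact}(ii) loses a further factor of at most $2$.
\end{proof}

\subsection{Poisson Covers}

For additive and submodular utilities we can avoid subsampling. The next cover imitates an arbitrary family of sets at a cost linear in $k$.

\begin{lemma}[Poisson cover]\label{lem:poisson}
Let $\beta$ be a finite measure on subsets of $G$ with $\beta(i\in S)\le1$ for all $i$. There is a distribution $U_\beta$ on subsets of $G$ such that $U_\beta(E)\ge\beta(E)/(e(k+1))$ for every view $E$.
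\end{lemma}

\begin{proof}
Independently for each set $S$, draw a Poisson number of copies of $S$ with mean $\beta(S)/(k+1)$. Let $U_\beta$ be the law of the union of all drawn sets. Consider $E=\{S:S\cap K=Y\}$. The number of drawn sets meeting $K$ is Poisson with some mean $\sigma\le|K|/(k+1)\le1$. With probability $e^{-\sigma}\beta(E)/(k+1)$, exactly one drawn set meets $K$ and that set lies in $E$. The union then lies in $E$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:many}(b) and (c)]
Fix $\rho>1$ and $L\in\{0,1,\dots,\infty\}$. Split each $N_{\omega,a}$ into layers according to the cost $c=c_i(\omega,a)$:
\begin{itemize}
\item layer $0$ has $c\le1$;
\item layer $\ell$, for $1\le\ell\le L$, has $\rho^{\ell-1}<c\le\rho^\ell$;
\item the \emph{tail} has $c>\rho^L$.
\end{itemize}
For each layer $\ell$, including the tail, let $P^\ell_{\omega,a}$ be a distribution with the same marginals as the intersection of $S_{\omega,a}$ with that layer. For a constant $\varphi>0$ to be chosen, put $D_{\omega,a}=\varphi\sum_\ell P^\ell_{\omega,a}$ and
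\[
A_a=\varphi\Big(\Law(G_a)+\sum_{\omega\ne a}P^0_{\omega,a}+\rho e(k+1)\,U_{\beta_a}\Big),
\qquad
\beta_a=\sum_{\omega\ne a}\sum_{1\le\ell\le L}\rho^{\ell-1}P^\ell_{\omega,a},
\]
where $\Law(G_a)$ is the point mass at $G_a$. By \eqref{eq:budget}, $\beta_a$ satisfies the hypothesis of Lemma~\ref{lem:poisson}.

Fix a view $E$ of receiver $i$. For each $\omega$, only the layer containing $i$ contributes to $D_{\omega,a}(E)$. In \eqref{eq:cover}, the terms from layer $0$ are bounded by the second part of $A_a$. The terms from layers $1,\dots,L$ sum to at most $\varphi\rho\beta_a(E)$, which is bounded by the third part. Only the tail remains to be covered.

\emph{Additive utilities.} Take $\pi$ optimal, $\rho=2$ and $L=\infty$, so there is no tail. Generate $P^\ell_{\omega,a}$ by drawing one uniform threshold in $[0,1]$ and keeping the receivers whose marginals exceed it. For $\ell\ge1$, these marginals are at most $2^{1-\ell}$ by \eqref{eq:budget}. Hence $\|P^\ell_{\omega,a}\|\le2^{1-\ell}$ and $\|D_{\omega,a}\|\le3\varphi$. We may thus take $1/\varphi=4m+2e(k+1)$. Additive utilities depend only on marginals, so the scheme earns at least $\varphi\,\OPTpriv$.

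\emph{Submodular utilities.} Private persuasiveness depends only on marginals. By Fact~\ref{fact}(iii), we may assume that each $\pi_\omega$ is a product distribution, at the cost of a factor $1-1/e$. Take $L=\lceil\log_\rho k\rceil$, and let $P^\ell_{\omega,a}$ be the actual law of the intersection of $S_{\omega,a}$ with layer $\ell$.

In the tail, this law is a product distribution with marginals at most $1/k$. For a view of $i$ with $t$ ones, \eqref{eq:budget} then bounds the tail terms of \eqref{eq:cover} by $\varphi k^{1-t}$ in total. They vanish unless all $t$ ones lie in $G_a$. To cover them, add $4k\varphi\Law(G_a[1/(k+1)])$ to $A_a$. This gives such a view mass at least
\[
4k\varphi\,(1+1/k)^{-(k+1)}k^{-t}\ge\varphi k^{1-t}.
\]
We may take $1/\varphi=(m-1)(L+3)+\rho e(k+1)+4k+1$. By subadditivity, the scheme earns at least $\varphi$ times the utility of $\pi$. The price is therefore $O(m+\rho k+m\log k/\log\rho)$.

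Finally, put $\Lambda=(m\log k)/k$ and $\rho=\sqrt{2+\Lambda}$. Since $\rho=O(1+\Lambda/\log(2+\Lambda))$, this bound is $O(\Gamma(k,m))$.
\end{proof}

\section{Lower Bounds on the Price of Robustness}

\subsection{Every Scheme Looks Locally Like Subsampling}

The sender could beat subsampling if her signals in the good state favored patterns in which the ones precede the zeros. The next lemma gives a test on which no string can do so.

\begin{lemma}\label{lem:tuple}
For every $\eta>0$ there are an integer $h$ and a random tuple $J=(j_1<\dots<j_{k+1})$ in $[h]$ with the following property. For every $x\in\{0,1\}^h$ there is a random variable $p\in[0,1]$ with mean $\frac1h\sum_jx_j$ such that $(x_{j_1},\dots,x_{j_{k+1}})$ is within total variation distance $\eta$ of a vector whose coordinates, given $p$, are independent $\mathrm{Bernoulli}(p)$.
\end{lemma}

\begin{proof}
Identify $[h]$, from left to right, with the leaves of the complete $(k+1)$-ary tree of depth $H$. Choose a uniform depth in $\{0,\dots,H-1\}$ and a uniform node $v$ at that depth. Let $j_b$ be a uniform leaf below the $b$-th child $vb$ of $v$, independently for each $b$.

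Let $p_v$ be the average of $x$ over the leaves below $v$, and take $p=p_v$. This has the required mean. Along a uniformly random path from the root, these averages form a martingale in $[0,1]$. Its expected squared increments sum to at most $1/4$, so
\[
\E\Big[\frac1{k+1}\sum_b(p_{vb}-p_v)^2\Big]\le\frac1{4H}.
\]
Given $v$, the bits $x_{j_b}$ are independent with means $p_{vb}$. The total variation distance is therefore at most $\E\sum_b|p_{vb}-p_v|\le(k+1)/(2\sqrt H)$. Take $H$ large.
\end{proof}

\subsection{Lower Bounds in the Binary Model}

In this subsection, $\mu$ is any scheme with finite signal spaces, and ties are broken toward adoption. Let $X$ be the set of receivers who adopt when they see no leak. Let $R\subseteq X$ be the set of those who adopt whichever set of at most $k$ other signals they see. Under the worst leakage pattern the sender earns $V(R)$. For a $k$-worst-case persuasive scheme, $R$ contains the recommended set. It thus suffices to bound $\E V(R)$.

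\begin{lemma}\label{lem:pattern}
Suppose that $\theta_j=\eps^j$ for $j\in[h]$, where $0<\eps<1$. If $j\in K\subseteq[h]$ and $|K|\le k+1$, then
\[
\eps^{-j}\mu_0\big(K\cap[j]\subseteq R\big)\le\mu_1\big(X\cap K=K\cap[j]\big)+k\eps .
\]
\end{lemma}

\begin{proof}
Let $E$ be the event $X\cap K=K\cap[j]$. It is determined by the signals $s_K$ of the receivers in $K$. If $j\in R$, then $j$ adopts on seeing $s_K$, so $\mu_0(s_K)\le\theta_j\mu_1(s_K)$. Summing over such $s_K$ gives $\mu_0(E,\ j\in R)\le\theta_j\mu_1(E)$. In the same way, $\mu_0(i\in X)\le\theta_i$ for every $i$.

If $K\cap[j]\subseteq R$ but $E$ fails, then $X$ contains some $i\in K$ with $i>j$. This has $\mu_0$-probability at most $k\eps^{j+1}$.
\end{proof}

\begin{example}[Hard instance for the binary model]\label{ex:binary}
Take $h$ and $J$ from Lemma~\ref{lem:tuple}, receivers $[h]$, and $\theta_j=\eps^j$. For a probability vector $\alpha=(\alpha_1,\dots,\alpha_k)$, let
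\[
V(S)=\E_J\sum_{t=1}^k\alpha_t\,\eps^{-j_t}\,\one{\{j_1,\dots,j_t\}\subseteq S}.
\]
This function is supermodular. It is MPH-$d$ if $\alpha$ is supported on $[d]$, and additive if $\alpha_1=1$.
\end{example}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:two}]
Consider the scheme that recommends $N$ in $\omega_1$, and recommends $\{j:\theta_j\ge U\}$ in $\omega_0$ for a uniform $U\in[0,1]$. It is privately persuasive. In Example~\ref{ex:binary} it earns exactly $1$ in state $\omega_0$.

Now let $\mu$ be any scheme. Let $E_{t,J}$ be the event that, among $j_1,\dots,j_{k+1}$, exactly the first $t$ lie in $X$. Lemma~\ref{lem:pattern} gives
\[
\E_{\mu_0}V(R)\le\sum_t\alpha_t\,\E_J\,\mu_1(E_{t,J})+k\eps .
\]
Apply Lemma~\ref{lem:tuple} to each realization of $X\cap[h]$. Since $t\le k$, no event $E_{t,J}$ occurs when $X=N$. Therefore
\begin{equation}\label{eq:M}
\E_{\mu_0}V(R)\le\mu_1(X\ne N)\,M_\alpha+\eta+k\eps,
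\qquad M_\alpha:=\max_{p\in[0,1]}\sum_t\alpha_t\,p^t(1-p)^{k+1-t}.
\end{equation}
State $\omega_1$ contributes at most $\lambda V(N)$. Letting first $\lambda\to0$ and then $\eps,\eta\to0$ shows that the supremum of the price is at least $1/M_\alpha$.

(a), (b) If $d\le(k+1)/2$, take $\alpha_d=1$. Then $1/M_\alpha=\Phi(k,d)$, and the case $d=1$ proves (a). Suppose that $d>(k+1)/2$. For odd $k$, take $\alpha_{(k+1)/2}=1$. For even $k$, take $\alpha_{k/2}=\alpha_{k/2+1}=1/2$, so that the sum in \eqref{eq:M} is $\frac12(p(1-p))^{k/2}$. In both cases $M_\alpha=2^{-(k+1)}$.

(c) Use this last choice of $\alpha$ and add one receiver with persuasion level $0$. Replace $V$ by the supermodular function $V(S)+\lambda^{-1}2^{-(k+1)}\one{S=N}$. The private scheme now earns at least $1-\lambda+2^{-(k+1)}$. Under any scheme, the new receiver never adopts in $\omega_0$. By \eqref{eq:M}, every scheme earns at most
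\[
2^{-(k+1)}\mu_1(X\ne N)+2^{-(k+1)}\mu_1(X=N)+\eta+k\eps+\lambda V(N),
\]
where $V$ is the original function. The ratio of the two bounds tends to $2^{k+1}+1$.

(d) We shorten the binary search of \cite{HQY} by one query. Let $h=\min\{n,2^{k+1}-1\}$, $\theta_j=\eps^j$, and $V(S)=\sum_{j\le h}\eps^{-j}\one{[j]\subseteq S}$. The private scheme earns $h$ in state $\omega_0$.

Binary search distinguishes the $h+1$ sets $[0]=\emptyset,[1],\dots,[h]$ by a decision tree with at most $k+1$ membership queries on each path. Let $K_j$ be the set queried on input $[j]$. For $j\ge1$ it contains $j$, because no other query separates $[j]$ from $[j-1]$. The events $X\cap K_j=K_j\cap[j]$ correspond to distinct leaves, so they are disjoint. Summing Lemma~\ref{lem:pattern} over $j$ gives $\E_{\mu_0}V(R)\le1+hk\eps$. Let $\lambda\to0$ and then $\eps\to0$.
\end{proof}

\subsection{Lower Bounds with Many States}

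Say that receivers $i$ and $i'$ \emph{conflict} if $w_i(\omega)+w_{i'}(\omega)<0$ for all $\omega$. A $k$-worst-case persuasive scheme never recommends adoption to both. Indeed, $E=\{S:i,i'\in S\}$ is a view of each of them, and adding their two constraints forces $\mu_\omega(E)=0$ for all $\omega$.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:many}(c) and (d)]
Take $\Omega=N=[m]$ and $\tau(1)=1/2$. Let $w_i(i)=1$ and $w_i(\omega)=-2$ for $\omega\ne i$. All pairs conflict, so a robust scheme has at most one adopter.

A private scheme can recommend $\{i\}$ in each state $i\neq1$, and in state $1$ recommend $N$ with probability $1/2$ and $\emptyset$ otherwise. For $V(S)=|S|$ the price is thus at least $m/4$. Together with Theorem~\ref{thm:two}(a), this proves (c). Taking $V(S)=\one{1,2\in S}$ proves (d).
\end{proof}

For XOS utilities, we give each state its own audience, built from the following tree.

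\begin{example}[Tree of receivers]\label{ex:tree}
The receivers are the non-root nodes of the complete $B$-ary tree of depth $h$. Node $v$ has level $\theta_v=B^{-\mathrm{depth}(v)}$. Let $F(S)=\max_Q|S\cap Q|/h$, where $Q$ ranges over root-to-leaf paths with the root omitted. The function $F$ is XOS and takes values in $[0,1]$. A uniformly random path contains $v$ with probability $\theta_v$ and has value $1$.
\end{example}

To extract value from a tree, the sender must spend probability on recommendations and also on covering them. The next lemma gives the exact trade-off.

\begin{lemma}\label{lem:tree}
For every $\xi>0$ there are $h$ and $B>m$ such that the following holds. Let $\nu_0,\nu_1$ be distributions on sets of nodes with $\nu_0(E)\le\theta_v\nu_1(E)$ for every node $v$ and every view $E$ of $v$. Put $q_0=\nu_0(S\ne\emptyset)$ and $q_1=\nu_1(S\ne\emptyset)$. Then
\[
\Psi(k,m)\,\E_{\nu_0}F\le(m-1)q_0+q_1+\xi .
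\]
\end{lemma}

\begin{proof}
Take $h$ and $J$ from Lemma~\ref{lem:tuple}. Below, $o(1)$ denotes a term bounded by $\eta+1/B$ times a function of $k$ and $m$.

\emph{Step 1: moments of $F$.} Let $Q=(Q_1,\dots,Q_h)$ be a uniformly random path. For $1\le t\le k+1$, let $E_{t,J,Q}$ be the event that, among $Q_{j_1},\dots,Q_{j_{k+1}}$, exactly the first $t$ lie in $S$. We claim that
\begin{equation}\label{eq:moment}
\E_{\nu_0}F^t\le\E_{J,Q}\,\nu_1(E_{t,J,Q})+\eta+k/B .
\end{equation}
Fix $S$ and a path attaining $F(S)$. Apply Lemma~\ref{lem:tuple} to the indicator of $S$ along this path, and then Jensen's inequality. With probability at least $F(S)^t-\eta$ over $J$, the nodes of the path at depths $j_1,\dots,j_t$ all lie in $S$.

Now fix $J$ instead. A union bound over the $B^{j_t}$ nodes at depth $j_t$ shows that such a path exists with $\nu_0$-probability at most $B^{j_t}\,\E_Q\,\nu_0(Q_{j_1},\dots,Q_{j_t}\in S)$. Since $E_{t,J,Q}$ is a view of $Q_{j_t}$,
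\[
\nu_0(Q_{j_1},\dots,Q_{j_t}\in S)\le\nu_0(E_{t,J,Q})+\sum_{b>t}\nu_0(Q_{j_b}\in S)\le B^{-j_t}\big(\nu_1(E_{t,J,Q})+k/B\big).
\]
This proves \eqref{eq:moment}.

\emph{Step 2: combining two moments.} Fix $\delta\in[1/k,1]$. Let $s=(k+1)\delta/(1+\delta)$, which lies in $[1,k]$. Put $t=\lfloor s\rfloor$, $f=s-t$, and
\[
P(z)=(1-f)(z/\delta)^t+f\,(z/\delta)^{t+1}.
\]
Then $P(0)=0$, $P(\delta)=1$ and $P'(\delta)=s/\delta=(k+1)/(1+\delta)$. Let
\[
\psi(p)=(1-f)\delta^{-t}p^t(1-p)^{k+1-t}+f\delta^{-t-1}p^{t+1}(1-p)^{k-t}.
\]
This is $p^t(1-p)^{k-t}$ times an affine function that is positive on $(0,1)$, so it is log-concave. Under the substitution $p=z/(1+z)$ it becomes $P(z)/(1+z)^{k+1}$, which is stationary at $z=\delta$. Hence $\max\psi=(1+\delta)^{-(k+1)}$.

Combine \eqref{eq:moment} for $t$ and $t+1$, and apply Lemma~\ref{lem:tuple} to each nonempty $S$ along each path $Q$. The empty set lies in neither event, so
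\[
\E_{\nu_0}P(F)\le q_1(1+\delta)^{-(k+1)}+o(1).
\]
The convex function $P$ lies above its tangent at $\delta$. Equivalently, $(k+1)z\le k\delta-1+(1+\delta)P(z)$ for $z\ge0$. Applying this to $z=F(S)$ for nonempty $S$ gives
\begin{equation}\label{eq:trade}
(k+1)(1+\delta)^k\,\E_{\nu_0}F\le W(\delta)\,q_0+q_1+o(1),\qquad W(\delta):=(k\delta-1)(1+\delta)^k .
\end{equation}

\emph{Step 3: choosing $\delta$.} Note that $W(1/k)=0$ and that $W(\delta)+(1+\delta)^{k+1}=\delta(k+1)(1+\delta)^k$.

If $W(1)\ge m-1$, choose $\delta\in[1/k,1]$ with $W(\delta)=m-1$. The coefficient on the left of \eqref{eq:trade} is then $(m-1+(1+\delta)^{k+1})/\delta$, which is at least $\Psi(k,m)$.

Otherwise take $\delta=1$, and add to \eqref{eq:trade} the inequality $\E_{\nu_0}F\le q_0$ multiplied by $m-1-W(1)$. The coefficient on the left becomes $m-1+2^{k+1}\ge\Psi(k,m)$, and that of $q_0$ becomes $m-1$.

In either case, taking $\eta$ small and $B$ large finishes the proof.
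\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:many}(a)]
Take $m$ equally likely states, and a copy $T_a$ of the tree in Lemma~\ref{lem:tree} for each state $a$. For $v\in T_a$, set $w_v(a)=\theta_v$ and $w_v(\omega)=-1/(m-1)$ for $\omega\ne a$. Let
\[
V_\omega(S)=\sum_{a\ne\omega}F(S\cap T_a).
\]
This function is XOS, being a sum of XOS functions. In state $\omega$, a private scheme can recommend all of $T_\omega$ together with a uniformly random path of every other tree. Hence $\OPTpriv\ge m-1$.

Let $\mu$ be $k$-worst-case persuasive. Let $\nu_1^a$ be the law of $S\cap T_a$ in state $a$, and let $\nu_0^a$ be the average of its laws in the other states. By \eqref{eq:pers}, this pair satisfies the hypothesis of Lemma~\ref{lem:tree}. Since $B>m$, nodes of different trees conflict, so $S$ meets at most one tree. Thus
\[
\sum_a\big((m-1)q_0^a+q_1^a\big)=\sum_\omega\sum_a\mu_\omega(S\cap T_a\neq\emptyset)\le m .
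\]
The utility of $\mu$ is $\frac{m-1}m\sum_a\E_{\nu_0^a}F$, which is at most $(m-1)(1+\xi)/\Psi(k,m)$. Let $\xi\to0$.

For a state-independent utility, take a state $0$ of probability $1-\lambda$, and trees $T_a$ only for the other $m-1$ states. For $v\in T_a$, set $w_v(a)=\theta_v$ and $w_v(\omega)=-1$ for $\omega\ne a$. Let $V(S)=\sum_aF(S\cap T_a)$. Recommending $T_a$ in state $a$, and a random path of every tree in state $0$, earns at least $(1-\lambda)(m-1)$ privately.

For a robust scheme, apply Lemma~\ref{lem:tree} to the laws of $S\cap T_a$ in states $0$ and $a$. Different trees again conflict, so $\sum_aq_0^a\le1$, and trivially $q_1^a\le1$. The scheme therefore earns at most $(m-1)\big((2+\xi)/\Psi(k,m)+\lambda\big)$. Let $\lambda,\xi\to0$.
\end{proof}

The lower bound for submodular utilities uses a coverage function, and is proved in Appendix~\ref{app:submod}.

\section{Discussion and Open Problems}

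\paragraph{A fixed number of receivers.}
Apart from Theorem~\ref{thm:two}(d), our exact values are suprema over $n$, and the instances built from Lemma~\ref{lem:tuple} are very large. We do not determine the exact price for every $n$. With many states, the order of the price for XOS utilities on polynomially many receivers is also open.

\paragraph{Remaining constants.}
With $m$ states, a factor of $2$ remains for subadditive utilities and for state-independent XOS utilities. For additive and submodular utilities we determine only the order of growth.

\paragraph{Larger signal spaces.}
In the binary model, richer signals do not lower the worst-case price. Our many-state lower bounds concern persuasive schemes. Can a sender who gives up persuasiveness beat $\Psi(k,m)$ against worst-case leaks?

\appendix

\section{Lower Bound for Submodular Utilities}\label{app:submod}

\begin{example}[Hard coverage instance]\label{ex:cov}
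Let $r=\lfloor m/2\rfloor$. Let $B\ge2$ be an integer such that $L=\lfloor\log_B(k/2)\rfloor\ge1$. There are $r$ \emph{rare} states of probability $\lambda/r$ each, and $r$ \emph{common} states of probability $(1-\lambda)/r$ each.

For every rare $a$, common $\omega$ and $\ell\in[L]$, there is a group $C(a,\omega,\ell)$ of $B^\ell$ receivers. Its members have weight $B^{-\ell}$ in state $a$, weight $-1$ in state $\omega$, and weight $-Z$ in every other state, where $Z\ge1$ is large. The sender's utility $V(S)$ is the number of groups that $S$ meets. It is submodular and does not depend on the state.
\end{example}

\begin{lemma}\label{lem:cov}
As $\lambda\to0$ and $Z\to\infty$, the price in Example~\ref{ex:cov} is at least $\min\{rL/4,\,kB/16\}-o(1)$.
\end{lemma}

\begin{proof}
A private scheme can recommend all groups $C(a,\cdot,\cdot)$ in state $a$, and one uniformly random member of each group $C(\cdot,\omega,\cdot)$ in state $\omega$. It earns at least $(1-\lambda)rL$.

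Let $\mu$ be $k$-worst-case persuasive. The rare states contribute $o(1)$ to its utility. By \eqref{eq:pers}, a receiver gets signal $1$ with probability at most $1/Z$ in any state where his weight is $-Z$. So in a common state $\omega$, with probability $1-o(1)$, the set $S$ meets only groups $C(\cdot,\omega,\cdot)$. Groups with different rare states conflict, so all the groups that $S$ meets share the same $a$.

For $\ell<\ell'$, let $y(a,\omega,\ell,\ell')$ be the $\mu_\omega$-probability that $S$ meets both $C(a,\omega,\ell)$ and $C(a,\omega,\ell')$. Every integer $z\geq0$ satisfies $z\le1+\binom z2$. The utility of $\mu$ is therefore at most
\begin{equation}\label{eq:pairs}
1+\frac1r\sum_a\sum_{\ell<\ell'}\sum_\omega y(a,\omega,\ell,\ell')+o(1).
\end{equation}

Fix $a$ and $\ell<\ell'$. Partition the common states into at most $1+4rB^\ell/k$ blocks, each of size at most $\lfloor k/(2B^\ell)\rfloor$. Let $E_\omega$ be the event that $S$ meets $C(a,\omega,\ell)$ and $C(a,\omega,\ell')$, and misses $C(a,\omega',\ell)$ for every other $\omega'$ in the block of $\omega$.

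This event depends on at most $k/2+B^{\ell'}\le k$ signals. It is thus a disjoint union of views, each belonging to a member of $C(a,\omega,\ell')$. By \eqref{eq:pers},
\[
y(a,\omega,\ell,\ell')\le\mu_\omega(E_\omega)+o(1)\le B^{-\ell'}\mu_a(E_\omega)+o(1).
\]
Within a block, the events $E_\omega$ are disjoint. Hence
\[
\sum_\omega y(a,\omega,\ell,\ell')\le B^{-\ell'}+\frac{4r}{k}B^{\ell-\ell'}+o(1).
\]
Finally, $\sum_{\ell<\ell'}B^{-\ell'}\le1$ and $\sum_{\ell<\ell'}B^{\ell-\ell'}\le2L/B$. So \eqref{eq:pairs} is at most $2+8rL/(kB)+o(1)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:many}(b)]
Let $\Lambda=(m\log k)/k$ and $T=m\log k/\log(2+\Lambda)$, so that $\Gamma(k,m)=m+k+T$. Part (c) already gives $\Omega(m+k)$, so we may assume that $T\ge12m$.

Take $B=\lceil2+\Lambda\rceil$. Then $kB\ge k\Lambda\ge T$ and $\log B\le2\log(2+\Lambda)$. Since $m/3\le r\le m/2$,
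\[
rL\ge r\Big(\frac{\log k}{\log B}-2\Big)\ge\frac T6-m\ge\frac T{12}.
\]
In particular $L\ge1$. By Lemma~\ref{lem:cov}, the supremum of the price is at least $T/48$.
\end{proof}

\section{The Order of Growth of $\Psi$}\label{app:psi}

For $\delta=\min\{1,(\ln m)/(k+1)\}$ we have $(1+\delta)^{k+1}\le m$. Hence $\Psi(k,m)\le2m/\delta=O(m+mk/\log m)$.

Conversely, $\Psi(k,m)\ge m-1$. Given $\delta\in(0,1]$, put $s=(k+1)\delta$. Since $1+\delta\ge2^\delta$, the expression defining $\Psi$ is at least $(k+1)(m-1+2^s)/s$. If $s\le2\log m$, this is at least $(k+1)(m-1)/(2\log m)$. If $s>2\log m$, it is at least $(k+1)m^2/(2\log m)$, because $2^s/s$ increases for $s\ge2$. Therefore $\Psi(k,m)=\Theta(m+mk/\log m)$.

\end{document}
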